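\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\ns}{\varnothing}
\newcommand{\cont}{\mathcal C}
\newcommand{\homeo}{\mathcal H}
\newcommand{\surj}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Generic Shadowing on the Classical Curves]{Generic Shadowing on the Pseudo-Arc, the Menger Curve and the Sierpi\'nski Carpet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generic map, the generic surjection and the generic homeomorphism of the pseudo-arc have shadowing, so that all three statements hold on the generic continuum. We also prove that shadowing is generic among homeomorphisms of a class of Peano continua which includes the Menger curve, the Sierpi\'nski carpet and the Hilbert cube.
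\end{abstract}

\maketitle

\section{Introduction}

A dynamical system has the \emph{shadowing property} if each of its approximate orbits stays close to a true one. The notion arose in the work of Anosov and Bowen on hyperbolic systems, and it is the usual justification for trusting a computed orbit. A companion notion, \emph{inverse shadowing}, asks that each true orbit be followed by an orbit of every small perturbation of the system. The two are combined in \emph{bi-shadowing} \cite{DKKP}.

It is often hard to decide whether a particular map has these properties, and so one asks about the typical map. For a compact metric space $X$, write $\cont(X)$, $\surj(X)$ and $\homeo(X)$ for the spaces of self-maps, self-surjections and homeomorphisms of $X$, each with the uniform topology. A property is \emph{generic} in one of these spaces if it holds on a dense $G_\delta$ subset. The problem is to understand how the topology of $X$ determines whether shadowing is generic.

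On manifolds the answer is well understood. Shadowing is generic for homeomorphisms of the circle, by Yano \cite{Yano}, and of closed manifolds with a handle decomposition, by Pilyugin and Plamenevskaya \cite{PP}. Ko\'scielniak, Mazur, Oprocha and Pilarczyk \cite{KMOP} treated maps and surjections of manifolds. Shadowing is also generic for homeomorphisms of the Cantor set \cite{BD}.

For continua other than manifolds, the work has centered on dimension one. After results for dendrites \cite{BMR} and for certain chainable continua \cite{KMOK}, Meddaugh \cite{Med} proved genericity in $\cont(X)$ and $\surj(X)$ for locally connected continua with arbitrarily small retractions onto graphs. Meddaugh and Stephens \cite{MS} recently removed local connectedness in the case of $\cont(X)$, and Karasov\'a and Vejnar \cite{KV} obtained genericity in a natural closed subspace of $\cont(X)$ for every Peano continuum. In the other direction, there are spaces with so few self-maps that shadowing is not even dense \cite{Med2}.

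These arguments have two limitations. First, they work by stretching arcs across other arcs, while the typical continuum contains no arc at all: by a theorem of Bing \cite{Bing51a}, it is the \emph{pseudo-arc}. Particular homeomorphisms of the pseudo-arc with shadowing have been constructed \cite{KO}, but we know of no genericity theorem for it. Second, the perturbations used are far from injective. The case of homeomorphisms is left open in \cite{Med}, even for the Menger curve and the Sierpi\'nski carpet; Artigue and Cousillas \cite{AC} treat it for some other one-dimensional continua. Meddaugh and Stephens ask whether shadowing can be generic in $\surj(X)$, and bi-shadowing in $\homeo(X)$, when $X$ is not locally connected \cite[Questions 4.1 and 4.2]{MS}.

The purpose of this paper is to overcome both limitations. Our main result, Theorem \ref{main}, is that bi-shadowing is generic in $\cont(P)$, in $\surj(P)$ and in $\homeo(P)$, where $P$ is the pseudo-arc. This answers both questions of \cite{MS} with a single continuum, and shows that the continua on which shadowing fails to be generic form a meager set. The proof replaces local stretching by a global argument. After a perturbation, the possible itineraries of a given length form a graph in which every vertex has degree at most two, and connectedness of $P$ forces the true orbits to fill an entire component. This is the path-following idea familiar from Sperner's lemma and from the mountain climbing theorem \cite{Whittaker}. The description of maps of $P$ by relations on a finite chain is in the spirit of \cite{IS,Kwiatkowska}.

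Our second result, Theorem \ref{peano}, gives a local condition on a Peano continuum $X$ under which bi-shadowing is generic in $\homeo(X)$. The Menger curve, the Sierpi\'nski carpet and the Hilbert cube satisfy it. Here we combine the stretching of arcs in \cite{BMR,Med} with perturbations that preserve the cells of a partition, an idea used on manifolds in \cite{Kos,GL}.

Section \ref{prelim} fixes terminology and proves the combinatorial lemma behind the main theorem. Section \ref{pseudoarc} treats the pseudo-arc, and Section \ref{homeos} treats homeomorphisms of Peano continua. Section \ref{conc} contains some questions.

\section{Preliminaries}\label{prelim}

All maps are continuous. Let $(X,d)$ be a compact metric space. We give $\cont(X)$ the metric $\rho(f,g)=\max_x d(f(x),g(x))$, and $B_\gamma(g)$ always denotes an open ball in $\cont(X)$. The subspaces $\surj(X)$ and $\homeo(X)$ are $G_\delta$ sets, so all three spaces are Baire. An \emph{$\epsilon$-map} is a map whose fibers have diameter less than $\epsilon$.

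A \emph{$\delta$-pseudo-orbit} of $g$ is a sequence $\seq{x_i}_{i\in\omega}$ with $d(g(x_i),x_{i+1})<\delta$ for all $i$. The map $g$ has \emph{shadowing} if for each $\epsilon>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit is uniformly within $\epsilon$ of an orbit. A \emph{trajectory} of a sequence of maps $\seq{h_i}_{i\in\omega}$ is a sequence $\seq{y_i}_{i\in\omega}$ with $y_{i+1}=h_i(y_i)$ for all $i$.

\begin{definition}
A map $g\in\cont(X)$ is \emph{$\epsilon$-robust} if there is $\gamma>0$ with the following property. For every $\gamma$-pseudo-orbit $\seq{x_i}$ of $g$ and every sequence $\seq{h_i}$ in $B_\gamma(g)$, some trajectory $\seq{y_i}$ of $\seq{h_i}$ satisfies $d(x_i,y_i)\leq\epsilon$ for all $i$. The map $g$ has \emph{bi-shadowing} if it is $\epsilon$-robust for every $\epsilon>0$.
\end{definition}

Taking $h_i=g$ shows that bi-shadowing implies shadowing. Taking $\seq{x_i}$ to be an orbit gives inverse shadowing in the sense of \cite{MS}. By compactness, it is enough in the definition to find, for each $m$, a trajectory with $d(x_i,y_i)\leq\epsilon$ for $i\leq m$.

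\begin{lemma}\label{baire}
Let $\mathcal D$ be one of $\cont(X)$, $\surj(X)$ and $\homeo(X)$. If the $\epsilon$-robust maps are dense in $\mathcal D$ for every $\epsilon>0$, then the maps with bi-shadowing form a dense $G_\delta$ subset of $\mathcal D$.
\end{lemma}

\begin{proof}
If $\gamma$ witnesses that $g$ is $\epsilon$-robust, then $\gamma/2$ witnesses the same for every member of $B_{\gamma/2}(g)$. So the $\epsilon$-robust maps form an open set. Intersect these sets over $\epsilon=1/n$.
\end{proof}

The pseudo-arc $P$ is the unique nondegenerate hereditarily indecomposable chainable continuum. We use only the following facts about it.

\begin{itemize}
\item[(P1)] Every nondegenerate subcontinuum of $P$ is homeomorphic to $P$ \cite{Moise}, and every self-map of $P$ has a fixed point \cite{Hamilton}.
\item[(P2)] Every point of $P$ is an endpoint \cite{Bing51b}. That is, for $x\in P$ and $\epsilon>0$ there is a surjective $\epsilon$-map $\pi:P\to[0,1]$ with $\pi(x)=0$.
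\item[(P3)] For every $\gamma>0$ there is $\delta>0$ such that, whenever $d(x,y)<\delta$, some $k\in\homeo(P)$ has $k(x)=y$ and $\rho(k,\mathrm{id})<\gamma$. This is Effros' theorem \cite{Effros}, which applies because $P$ is homogeneous \cite{Bing48}.
\item[(P4)] If $a$ and $b$ map $P$ onto the same interval and $\theta>0$, then some $k\in\homeo(P)$ satisfies $|a\circ k-b|<\theta$ \cite[Theorem 4.4]{IS}.
\end{itemize}

\begin{lemma}\label{lift}
Let $a,b:P\to\R$ be maps with $b(P)\subseteq a(P)$, and let $\theta>0$. Then some $g\in\cont(P)$ satisfies $|a\circ g-b|<\theta$. If $b(P)=a(P)$, then $g$ can be taken to be a homeomorphism.
\end{lemma}

\begin{proof}
The second statement is (P4). For the first, a constant $g$ will do if $b$ is constant. Otherwise, since maps of continua onto arcs are weakly confluent \cite[Chapter 12]{Nadler}, there is a subcontinuum $K\subseteq P$ with $a(K)=b(P)$. By (P1) there is a homeomorphism $\varphi:P\to K$. Apply (P4) to $a\circ\varphi$ and $b$, and put $g=\varphi\circ k$.
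\end{proof}

We will model a map of $P$ on a lattice path in the plane. The offset of one half in the next definition is what makes the model stable.

\begin{definition}
Let $N\geq2$, and call the intervals $[j-1,j]$, $1\leq j\leq N$, \emph{edges}. A \emph{staircase} is a map $(u,v):[0,N]\to\R^2$ which takes integers into $\Z\times(\Z+\half)$ and takes each edge affinely onto a horizontal or vertical segment of length one. The edge is called \emph{horizontal} or \emph{vertical} accordingly. We require the first and last edges to be horizontal. A staircase may cross and retrace itself.
\end{definition}

Given a staircase and $m\geq1$, let
\[
M_m=\{(t_0,\dots,t_m)\in[0,N]^{m+1}: |v(t_i)-u(t_{i+1})|<\half\text{ for all }i<m\}.
\]
A \emph{room} is a product $e_0\times\dots\times e_m$ of edges. A \emph{door} of a room is a face of codimension one which meets $M_m$. Let $\Gamma_m$ be the graph whose vertices are the rooms, two rooms being adjacent when they share a door.

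\begin{lemma}\label{doors}
Let $Z\subseteq M_m$ be a connected set containing a point with $t_0<1$ and a point with $t_0>N-1$. Then the rooms which meet $Z$ are exactly the vertices of one component of $\Gamma_m$.
\end{lemma}

\begin{proof}
Let $t\in M_m$ and $i<m$. If $t_i$ is not interior to a vertical edge, then $v(t_i)\in\Z+\half$. Hence $u(t_{i+1})\notin\Z$, and so $t_{i+1}$ is interior to a horizontal edge. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $t\in M_m$ and $t_j$ is an integer, then $t_i$ is interior to a vertical edge for all $i<j$, and interior to a horizontal edge for all $i>j$.
\end{itemize}
In particular, a point of $M_m$ has at most one integer coordinate. So two distinct rooms containing the same point of $M_m$ are adjacent. The rooms are closed and finite in number, and $Z$ is connected, so the rooms meeting $Z$ span a connected subgraph of $\Gamma_m$.

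We claim that a room $e_0\times\dots\times e_m$ has at most two doors. Suppose that it has a door on which the coordinate $t_j$ is constant. By $(*)$, there is $l\in\{0,\dots,m+1\}$ such that $e_i$ is vertical for $i<l$ and horizontal for $i\geq l$, and $j\in\{l-1,l\}$. The number $l$ depends only on the room. If $l=0$ or $l=m+1$, then only one value of $j$ is possible, and the claim follows.

Suppose that $1\leq l\leq m$, and let $t\in M_m$ lie on the door. If $j=l-1$, then $v(t_{l-1})$ is an element of $\Z+\half$ at distance less than $\half$ from $u(e_l)$. As $u(e_l)$ is a unit interval with integer endpoints, $v(t_{l-1})$ is its midpoint. Since $v$ is injective on $e_{l-1}$, this determines $t_{l-1}$, and hence the door. If $j=l$, then in the same way the integer $u(t_l)$ is the midpoint of $v(e_{l-1})$, and this determines $t_l$. So there is at most one door for each of the two values of $j$, which proves the claim.

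Thus every vertex of $\Gamma_m$ has degree at most two. Now consider a room in which $e_0$ is the first or last edge. Since $e_0$ is horizontal, $(*)$ shows that $t_0$ is constant on each of its doors. One of the two faces on which $t_0$ is constant belongs to no other room, so this room has degree at most one.

The set $Z$ meets one room with $e_0=[0,1]$ and another with $e_0=[N-1,N]$. The component of $\Gamma_m$ containing them is therefore a path with these two rooms as its ends. A connected subgraph containing both ends is the whole path.
\end{proof}

\section{Maps of the Pseudo-Arc}\label{pseudoarc}

We now prove the main theorem. Given $f\in\cont(P)$, we first construct a staircase which approximates the graph of $f$ (Lemma \ref{stair}). We then show that the maps which follow this staircase to within one half form a nonempty open set near $f$ (Lemma \ref{open}). Finally, we show that all sequences of such maps realize the same itineraries, and deduce that each of these maps is $\epsilon$-robust (Lemma \ref{fill}).

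\begin{remark}\label{setup}
The following data are fixed in Lemmas \ref{stair}, \ref{open} and \ref{fill}. Let $f\in\cont(P)$ and $\epsilon>0$. By (P1) and (P2), choose a fixed point $x_*$ of $f$ and a surjective $\epsilon$-map $\pi:P\to[0,1]$ with $\pi(x_*)=0$. By compactness, choose an integer $n\geq7$ such that
\begin{equation}\label{modulus}
n|\pi(x)-\pi(y)|<7\quad\text{implies}\quad d(x,y)<\epsilon .
\end{equation}
Define $F:P\to[0,n]^2$ by $F(x)=(n\pi(x),n\pi(f(x)))$, so that $F(x_*)=(0,0)$. We use the maximum norm on $\R^2$.
\end{remark}

\begin{lemma}\label{stair}
There are a staircase $(u,v):[0,N]\to\R^2$ and a surjection $p:P\to[\half,N-\half]$ such that
\begin{enumerate}
\item $\|(u(p(x)),v(p(x)))-F(x)\|<3$ for all $x\in P$,
\item if $p(x)$ and $p(y)$ lie in a common edge, then $d(x,y)<\epsilon$,
\item $v=\half$ on $[0,1]$ and $u\geq1$ on $[1,N]$, and
\item $v(p(P))\subseteq u(p(P))$, with equality if $f$ is surjective.
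\end{enumerate}
\end{lemma}

\begin{proof}
By (P2) and compactness, there are a surjection $q:P\to[0,1]$ and $\sigma>0$ such that
\begin{equation}\label{fine}
|q(x)-q(y)|<2\sigma\quad\text{implies}\quad\|F(x)-F(y)\|<1 .
\end{equation}
Since $q$ is onto, we can choose a finite sequence of points of $P$ in which the values of $q$ at consecutive terms differ by less than $\sigma$, and which
\begin{itemize}
\item begins at $x_*$ and ends at a point where $\pi=1$, and
\item contains a point where $q=0$, a point where $q=1$, and a point where $\pi\circ f$ attains its maximum.
\end{itemize}

Let $L=\{1,\dots,n-1\}\times\{\half,\tfrac32,\dots,n-\half\}$. Call two points of $L$ \emph{neighbors} if they differ by $(\pm1,0)$ or $(0,\pm1)$. To a term $z$ of our sequence with $F(z)=(a,b)$, assign the point of $L$ nearest to $(\lfloor a\rfloor,\lfloor b\rfloor+\half)$. It lies within distance $1$ of $F(z)$. By \eqref{fine}, the points assigned to consecutive terms differ by at most $1$ in each coordinate. If they are not neighbors, then they are equal or diagonally adjacent, and so have a common neighbor in $L$. In that case repeat the earlier of the two terms, and assign the common neighbor to the new copy.

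We obtain points $z_1,\dots,z_{N-1}$ of $P$ and a sequence of successive neighbors $w_1,\dots,w_{N-1}$ in $L$. Here $w_1=(1,\half)$, and $w_{N-1}$ has first coordinate $n-1$. Put
\[
z_0=z_1,\qquad w_0=(0,\half),\qquad z_N=z_{N-1},\qquad w_N=w_{N-1}+(1,0).
\]
Then $\|w_j-F(z_j)\|\leq2$ for $0\leq j\leq N$. Let $(u,v)$ be the staircase which takes the value $w_j$ at $j$. It satisfies (3). Moreover,
\[
v([\half,N-\half])\subseteq[\half,n-\half]=u([\half,N-\half]).
\]
If $f$ is surjective, then $\pi(f(z_j))=1$ for some $j$, so $v$ attains the value $n-\half$ on $[1,N-1]$ and the inclusion is an equality. Thus (4) holds for any surjection $p:P\to[\half,N-\half]$.

Let $\beta:[0,N]\to[0,1]$ be affine on each edge, with $\beta(j)=q(z_j)$. It maps $[\half,N-\half]$ onto $[0,1]$. Take any surjection $p_0:P\to[\half,N-\half]$. By (P4) there is $k\in\homeo(P)$ such that $p=p_0\circ k$ satisfies $|\beta\circ p-q|<\sigma$.

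Suppose that $p(x)\in[j-1,j]$, and let $i\in\{j-1,j\}$. Then $|q(x)-q(z_i)|<2\sigma$, so $\|F(x)-F(z_i)\|<1$ and $\|F(x)-w_i\|<3$. Since balls are convex, (1) follows. If $p(y)$ lies in the same edge, then $\|F(x)-F(y)\|<2$, and \eqref{modulus} gives (2).
\end{proof}

With $u$, $v$ and $p$ as in Lemma \ref{stair}, define
\[
\mathcal O=\{h\in\cont(P): |u(p(h(x)))-v(p(x))|<\half\text{ for all }x\in P\}.
\]

\begin{lemma}\label{open}
The set $\mathcal O$ is a nonempty open subset of $B_\epsilon(f)$. If $f$ is surjective, then $\mathcal O$ contains a homeomorphism.
\end{lemma}

\begin{proof}
The set $\mathcal O$ is open because $P$ is compact. By property (4), Lemma \ref{lift} applies to $a=u\circ p$ and $b=v\circ p$ with $\theta=\half$. It yields a member of $\mathcal O$, which is a homeomorphism if $f$ is surjective.

Let $h\in\mathcal O$ and $x\in P$. By property (1), $n\pi(h(x))$ is within $3$ of $u(p(h(x)))$, and $n\pi(f(x))$ is within $3$ of $v(p(x))$. Hence $n|\pi(h(x))-\pi(f(x))|<7$, and $d(h(x),f(x))<\epsilon$ by \eqref{modulus}.
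\end{proof}

\begin{lemma}\label{fill}
Every $g\in\mathcal O$ is $\epsilon$-robust.
\end{lemma}

\begin{proof}
Fix $m\geq1$. For a sequence $\mathbf h=\seq{h_i}$ in $\mathcal O$, let
\[
Z(\mathbf h)=\{(p(y_0),\dots,p(y_m)):\seq{y_i}\text{ is a trajectory of }\mathbf h\}.
\]
This set is a continuous image of $P$, so it is connected. It lies in $M_m$ by the definition of $\mathcal O$, and its first coordinate takes the values $\half$ and $N-\half$. By Lemma \ref{doors}, the rooms meeting $Z(\mathbf h)$ form a component of $\Gamma_m$.

This component does not depend on $\mathbf h$. Indeed, suppose that $p(y)\in[0,1]$ and $h\in\mathcal O$. By property (3), $v(p(y))=\half$, so $u(p(h(y)))<1$, and therefore $p(h(y))\in[0,1]$. Starting from a point with $p(y_0)=\half$, we see that $Z(\mathbf h)$ meets the room $[0,1]^{m+1}$. So the component is always the one containing this room.

Now choose $\eta>0$ with $B_\eta(g)\subseteq\mathcal O$. By (P3), choose $\gamma\in(0,\eta)$ such that any point can be carried to any point at distance less than $\gamma$ by a homeomorphism within $\eta$ of the identity. Note that $\gamma$ does not depend on $m$. Let $\seq{x_i}$ be a $\gamma$-pseudo-orbit of $g$. For each $i$, choose $k_i\in\homeo(P)$ within $\eta$ of the identity with $k_i(g(x_i))=x_{i+1}$. Then $\seq{x_i}$ is a trajectory of $\mathbf g=\seq{k_i\circ g}$, which is a sequence in $\mathcal O$.

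Let $\mathbf h$ be any sequence in $B_\gamma(g)$. A room containing $(p(x_0),\dots,p(x_m))$ meets $Z(\mathbf g)$, and hence also meets $Z(\mathbf h)$. So $\mathbf h$ has a trajectory $\seq{y_i}$ such that $p(x_i)$ and $p(y_i)$ lie in a common edge for each $i\leq m$. By property (2), $d(x_i,y_i)<\epsilon$ for $i\leq m$. As $m$ was arbitrary, $g$ is $\epsilon$-robust.
\end{proof}

\begin{theorem}\label{main}
Let $P$ be the pseudo-arc. In each of $\cont(P)$, $\surj(P)$ and $\homeo(P)$, the maps with bi-shadowing form a dense $G_\delta$ subset. In particular, shadowing is generic in all three spaces.
\end{theorem}

\begin{proof}
By Lemmas \ref{open} and \ref{fill}, for each $f\in\cont(P)$ and $\epsilon>0$ there is an $\epsilon$-robust map in $B_\epsilon(f)$, which can be taken to be a homeomorphism if $f$ is surjective. An $\epsilon$-robust map is $\epsilon'$-robust for all $\epsilon'>\epsilon$. So for each $\epsilon'>0$ the $\epsilon'$-robust maps are dense in all three spaces, and Lemma \ref{baire} applies.
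\end{proof}

\begin{corollary}
Let $n\geq2$. There is a dense $G_\delta$ set of continua $X\subseteq\R^n$, in the Hausdorff metric, for which shadowing is generic in each of $\cont(X)$, $\surj(X)$ and $\homeo(X)$.
\end{corollary}

\begin{proof}
The pseudo-arcs form such a set \cite{Bing51a}.
\end{proof}

\section{Homeomorphisms of Peano Continua}\label{homeos}

On a Peano continuum there are arcs to stretch. The difficulty is to stretch them by a homeomorphism without creating new pseudo-orbits. We isolate a condition which makes this possible, and then verify it for the classical examples.

For an open set $U\subseteq X$, let $G(U)$ be the group of homeomorphisms of $X$ which are the identity outside $U$. A closed set $A\subseteq U$ is \emph{movable in $U$} if for every nonempty open $W\subseteq U$ there is $k\in G(U)$ with $k(A)\subseteq W$. A \emph{local cut point} is a point which separates some connected open set.

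\begin{definition}
A point $x$ is \emph{mobile} if every connected open set $U$ containing $x$ contains a closed neighborhood of $x$ which is movable in $U$. A Peano continuum is \emph{pliable} if it has no local cut points and its mobile points form a dense set which contains an arc.
\end{definition}

Homeomorphisms preserve mobility, and they take a set movable in $U$ to a set movable in the image of $U$. In the next two lemmas $X$ is a pliable continuum.

\begin{lemma}\label{move}
Let $U$ be a connected open set, and let $W_1,\dots,W_r\subseteq U$ be nonempty open sets. Suppose that $A_1,\dots,A_r$ are movable in pairwise disjoint nonempty open subsets $U_1,\dots,U_r$ of $U$, respectively. Then some $k\in G(U)$ satisfies $k(A_l)\subseteq W_l$ for all $l$. In particular, distinct mobile points $x_1,\dots,x_r$ of $U$ can be carried into $W_1,\dots,W_r$ by a member of $G(U)$.
\end{lemma}

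\begin{proof}
We prove the statement about points first, moving them one at a time. Removing from $U$ the current positions of the points other than $x_l$ leaves a connected open set which meets $W_l$. So $x_l$ can be moved into $W_l$ while the others stay fixed.

In general, choose mobile points $x_l\in U_l$, and choose $k_0\in G(U)$ with $k_0(x_l)\in W_l$ for all $l$. Choose $k_l\in G(U_l)$ with $k_l(A_l)\subseteq U_l\cap k_0^{-1}(W_l)$. Then $k=k_0\circ k_1\circ\dots\circ k_r$ is as required.
\end{proof}

By Bing's partition theorem \cite{Bing49}, for each $\epsilon>0$ there are pairwise disjoint nonempty connected open sets $U_1,\dots,U_r$ of diameter less than $\epsilon$ whose closures cover $X$. Fix such a family, and for $f\in\homeo(X)$ let
\[
E(f)=\{(i,j):f(U_i)\cap U_j\neq\ns\}.
\]

\begin{lemma}\label{general}
Every nonempty open subset of $\homeo(X)$ contains a map $f$ such that $f(\overline{U_i})\cap\overline{U_j}=\ns$ whenever $(i,j)\notin E(f)$.
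\end{lemma}

\begin{proof}
Choose $f$ in the open set with $E(f)$ of maximal cardinality. For homeomorphisms $f'$ sufficiently near $f$ we have $E(f')\supseteq E(f)$, and hence $E(f')=E(f)$. Suppose that $y\in f(\overline{U_i})\cap\overline{U_j}$, and let $V$ be a connected open neighborhood of $y$. The nonempty open set $V\cap f(U_i)$ contains a mobile point, which some $k\in G(V)$ carries into $V\cap U_j$. Thus $(i,j)\in E(k\circ f)$, and $E(k\circ f)=E(f)$ if $V$ is small enough.
\end{proof}

\begin{theorem}\label{peano}
If $X$ is a pliable continuum, then the maps with bi-shadowing form a dense $G_\delta$ subset of $\homeo(X)$.
\end{theorem}

\begin{proof}
Fix $\epsilon>0$ and $U_1,\dots,U_r$ as above, and let $f$ be as in Lemma \ref{general}. Such maps $f$ are dense and $\epsilon$ is arbitrary. So by Lemma \ref{baire} it suffices to find an $\epsilon$-robust homeomorphism $g$ with $\rho(f,g)<\epsilon$.

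For $e=(i,j)\in E(f)$, say that $e$ \emph{leaves} $i$ and \emph{enters} $j$, and put $O_e=U_i\cap f^{-1}(U_j)$. These open sets are nonempty and pairwise disjoint. Each $U_i$ contains an arc of mobile points, since a short subarc of any such arc is movable in $X$. By Lemma \ref{move}, we can move this arc to an arc $\alpha_i\subseteq U_i$ of mobile points which meets $O_e$ for every $e$ leaving $i$. Identify $\alpha_i$ with $[0,1]$, and fix a retraction $r_i:X\to\alpha_i$.

For each $e$ leaving $i$, choose a closed neighborhood $N_e$ of a point of $\alpha_i\cap O_e$ which is movable in a connected open subset of $O_e$. Choose a subarc $[a_e^0,a_e^1]$ of $\alpha_i$ in $\Int N_e$, with $0<a_e^0<a_e^1<1$. Then choose closed neighborhoods $A_e^0$ and $A_e^1$ of its endpoints which are movable in disjoint open subsets of $\Int N_e$. Say that a path \emph{crosses $e$} if it lies in $N_e$, begins in $A_e^0$ and ends in $A_e^1$.

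The compact sets
\[
r_i^{-1}([a_e^0,a_e^1])\setminus\Int N_e,\qquad r_i^{-1}(a_e^0)\setminus\Int A_e^0,\qquad r_i^{-1}(a_e^1)\setminus\Int A_e^1
\]
miss $\alpha_i$. Let $Y_i\subseteq U_i$ be a connected open neighborhood of $\alpha_i$ which misses them for all $e$ leaving $i$. Let $Y_i^0$ be the set of points of $Y_i$ at which $r_i$ is less than all of these $a_e^0$, and let $Y_i^1$ be the set at which $r_i$ is greater than all of these $a_e^1$. Both are nonempty open sets. Composing a path with $r_i$, we see the following.
\begin{itemize}
\item[$(**)$] For each $e$ leaving $i$, every path in $Y_i$ from $Y_i^0$ to $Y_i^1$ has a subpath which crosses $e$.
\end{itemize}

Now fix $j$ and consider all $e$ entering $j$. The sets $f(N_e)$ are movable in pairwise disjoint open subsets of $U_j$. By Lemma \ref{move}, some $k_j'\in G(U_j)$ carries them all into $Y_j$. The sets $k_j'(f(A_e^s))$, $s=0,1$, are then movable in pairwise disjoint open subsets of $Y_j$. So some $k_j''\in G(Y_j)$ carries each of them into the corresponding $Y_j^s$.

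Let $k$ be the composition of the maps $k_j''\circ k_j'$ over all $j$, and let $g=k\circ f$. Since $k$ preserves each $U_j$, we have $\rho(f,g)<\epsilon$, and $g(\overline{U_i})\cap\overline{U_j}=\ns$ for $(i,j)\notin E(f)$. For each $e$ entering $j$, the map $h=g$ satisfies
\begin{equation}\label{stretch}
h(N_e)\subseteq Y_j,\qquad h(A_e^0)\subseteq Y_j^0,\qquad h(A_e^1)\subseteq Y_j^1 .
\end{equation}
Choose $\gamma>0$ such that \eqref{stretch} holds for all $h\in B_\gamma(g)$, and such that $d(g(\overline{U_i}),\overline{U_j})>\gamma$ for all $(i,j)\notin E(f)$.

Let $\seq{x_l}$ be a $\gamma$-pseudo-orbit of $g$, and let $\seq{h_l}$ be a sequence in $B_\gamma(g)$. Choose $i_l$ with $x_l\in\overline{U_{i_l}}$. Then $e_l=(i_l,i_{l+1})$ belongs to $E(f)$. The arc $I_0=[a_{e_0}^0,a_{e_0}^1]$ crosses $e_0$. Suppose that the restriction of $h_{l-1}\circ\dots\circ h_0$ to an arc $I_l$ is a path which crosses $e_l$. By \eqref{stretch} and $(**)$, there is a subarc $I_{l+1}\subseteq I_l$ on which $h_l\circ\dots\circ h_0$ crosses $e_{l+1}$. The trajectory $\seq{y_l}$ of a point of $\bigcap_l I_l$ satisfies $y_l\in N_{e_l}\subseteq U_{i_l}$, and so $d(x_l,y_l)<\epsilon$ for all $l$. Thus $g$ is $\epsilon$-robust.
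\end{proof}

We turn to examples. A space is \emph{strongly locally homogeneous} if it has a base of open sets $V$ such that $G(V)$ acts transitively on $V$. In such a space $G(U)$ acts transitively on every connected open set $U$. Call a point $x$ \emph{compressible} if every open set $U$ containing $x$ contains a closed neighborhood of $x$ which $G(U)$ can carry into any given neighborhood of $x$. In a strongly locally homogeneous continuum, if one point is compressible then every point is mobile.

\begin{lemma}\label{menger}
The Menger curve and the Hilbert cube are pliable.
\end{lemma}

\begin{proof}
Both are strongly locally homogeneous Peano continua without local cut points \cite{Bestvina,vanMill}, so it suffices to find one compressible point in each. The Hilbert cube is homeomorphic to the cone over itself \cite{vanMill}, and the vertex of a cone is compressible.

For the Menger curve we use two theorems. First, a one-dimensional Peano continuum is a Menger curve if it has no local cut points and no nonempty open subset embeds in the plane \cite{Anderson}. Second, call a closed set $K$ \emph{non-locally-separating} if $V\setminus K$ is nonempty and connected for every nonempty connected open $V$. Then every homeomorphism between such subsets of two Menger curves extends to a homeomorphism of the curves \cite{MOT}. Any closed subset of an edge of the cube is non-locally-separating in the standard Menger curve.

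Glue Menger curves $X_0,X_1,\dots$ in a row, so that only consecutive ones meet and $C_n=X_{n-1}\cap X_n$ is a Cantor set which is non-locally-separating in both. Let $X$ be the one-point compactification of the union, with added point $\infty$. It is a one-dimensional Peano continuum with no nonempty planar open subset. No point of $C_n$ is a local cut point, because $C_n$ has no isolated points. Nor is $\infty$, because each $\bigcup_{n\geq a}X_n$ is connected. So $X$ is a Menger curve, and likewise so is each $X_a\cup\dots\cup X_b$.

Let $1\leq a<b$, and choose homeomorphisms $C_{a+l}\to C_{b+l}$ for $l\geq1$. Together with the identity on $C_a$, these extend to homeomorphisms
\[
X_a\to X_a\cup\dots\cup X_b\qquad\text{and}\qquad X_{a+l}\to X_{b+l}\quad(l\geq1).
\]
We obtain a homeomorphism of $X$ which is the identity on $X_0\cup\dots\cup X_{a-1}$ and carries $\{\infty\}\cup\bigcup_{n>a}X_n$ onto $\{\infty\}\cup\bigcup_{n>b}X_n$. Thus $\infty$ is compressible.
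\end{proof}

The carpet is not homogeneous, and needs a separate argument.

\begin{lemma}\label{carpet}
The Sierpi\'nski carpet is pliable.
\end{lemma}

\begin{proof}
By a \emph{carpet} we mean a closed disk minus the interiors of a sequence of pairwise disjoint closed disks, its \emph{holes}, which lie in its interior, have dense union, and have diameters tending to zero. By results of Whyburn \cite{Whyburn}, carpets are Peano continua without local cut points, and every homeomorphism between the outer boundaries of two carpets extends to a homeomorphism of the carpets.

Let $R$ be a carpet with outer boundary $J$, let $A\subseteq R\setminus J$ be compact, and let $W\subseteq R$ be nonempty and open. We claim that some homeomorphism of $R$ fixes $J$ pointwise and carries $A$ into $W$.

Fill in the holes and collapse each to a point. By Moore's decomposition theorem the result is a disk $\Delta$, in which the holes become a countable set $T$. Choose closed disks $D_1$ and $D_2$ in the interior of $\Delta$, with boundaries missing $T$, such that the preimage of $D_1$ in $R$ contains $A$ and the preimage of $D_2$ in $R$ is contained in $W$. Fix two points of $\partial\Delta$. For $i=1,2$, join them to $\partial D_i$ by two disjoint arcs which cut across the annulus between $\partial\Delta$ and $\partial D_i$ and miss $T$. These arcs and the two circles form a graph which divides $\Delta$ into three disks. There is a homeomorphism from the first graph to the second which fixes $\partial\Delta$ and takes $\partial D_1$ to $\partial D_2$. As the graphs miss $T$, each lifts homeomorphically to $R$ and divides $R$ into three carpets. Extending over these by Whyburn's theorem proves the claim.

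Now let $X\subseteq[0,1]^2$ be the standard carpet. A \emph{domino} is the part of $X$ lying in two squares from the same stage of the construction which share a side. It is a carpet, and its \emph{inside} is the complement in it of its outer boundary. By the claim, every compact subset of the inside of a domino is movable in that inside.

Suppose that $x$ is inside arbitrarily small dominoes, and let $U$ be a connected open set containing $x$. Choose a domino $R_0\subseteq U$ and a closed neighborhood $A$ of $x$ inside $R_0$. Let $W\subseteq U$ be nonempty and open. Join the inside of $R_0$ to $W$ by an arc in $U$, and cover the arc by squares from a late stage. Two squares of one stage which meet only at a corner both share a side with a third. So we obtain a finite sequence of dominoes in $U$, beginning with $R_0$, in which the insides of consecutive terms meet and the inside of the last meets $W$. Passing $A$ from each domino to the next carries it into $W$. Thus $x$ is mobile.

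This applies to every point of $X$ neither of whose coordinates is a triadic rational, and these points are dense. It also applies to every point of the arc $\{\frac14\}\times[\frac14,\frac34]$, since $\frac14$ belongs to the Cantor set and is not a triadic rational.
\end{proof}

\begin{corollary}\label{examples}
Bi-shadowing is generic in $\homeo(X)$ when $X$ is the Menger curve, the Sierpi\'nski carpet or the Hilbert cube. Consequently, shadowing is generic in $\homeo(X)$ for every homogeneous one-dimensional Peano continuum $X$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{peano} and Lemmas \ref{menger} and \ref{carpet}. The only homogeneous one-dimensional Peano continua are the Menger curve and the circle \cite{Anderson}, and the circle is covered by \cite{Yano}.
\end{proof}

\section{Conclusion}\label{conc}

Some hypothesis is needed in Theorem \ref{peano}. The Sierpi\'nski gasket has only six homeomorphisms \cite{BR}, so its identity map is isolated among them, and the identity map of a nondegenerate continuum does not have shadowing. The three examples which motivate \cite{Med} therefore behave differently: shadowing is generic for homeomorphisms of the Menger curve and the carpet, but not of the gasket. On the other hand, the circle shows that pliability is not necessary.

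\begin{question}
For which one-dimensional Peano continua $X$ is shadowing generic in $\homeo(X)$?
\end{question}

The circle, the Menger curve, the Hilbert cube and the pseudo-arc are all homogeneous, although the proofs for these spaces have little in common.

\begin{question}
Is shadowing generic in $\homeo(X)$ for every homogeneous continuum $X$?
\end{question}

By the classification of Hoehn and Oversteegen \cite{HO}, the only case left in the plane is the circle of pseudo-arcs.

Finally, staircases and their rooms also make sense with circles in place of intervals, which suggests trying the same method on the pseudo-circle. That space is not homogeneous, so a substitute for (P3) would be needed in Lemma \ref{fill}.

\begin{question}
Is shadowing generic for homeomorphisms of the pseudo-circle?
\end{question}

\end{document}
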